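# Sharp conditions for linear growth and for a shape theorem in Deijfen's continuum growth model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the speed of Deijfen's growth model in $\mathbb R^d$, for every law of the radii, up to constants depending only on $d$. This gives a necessary and sufficient condition for linear growth and closes the gap left by Gouéré and Marchand. We then show that a shape theorem can hold when the growth is superlinear. We find necessary and sufficient conditions for a shape theorem in probability and for an almost sure shape theorem, with arbitrary deterministic normalization. In particular, a finite moment of order $d+1$ always gives an almost sure shape theorem, although for $d\ge2$ it does not give linear growth.

## 1. Introduction

### The model

Fix $d\ge1$ and a probability measure $\mu$ on $(0,\infty)$. Write $\bar\mu(r)=\mu([r,\infty))$. Let $B(x,r)$ be the closed Euclidean ball, and put $B_r=B(0,r)$. In Deijfen's model [D], an infected set $S$ grows by the addition of the ball $B(x,r)$ at rate $\mathbf 1_S(x)\,dx\,\mu(dr)$.

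We use the first-passage construction of [DH, GM]. Let $\chi$ be a Poisson process on $\mathbb R^d\times[0,\infty)\times(0,\infty)$ with intensity $dx\,dt\,\mu(dr)$. A *chain* from a set $A$ to a point $y$ is a sequence of distinct points $(x_i,t_i,r_i)_{1\le i\le n}$ of $\chi$ with $x_1\in A$ and $|x_{i+1}-x_i|\le r_i$, where $x_{n+1}=y$. Its cost is $\sum t_i$.

Let $T(A,y)$ be the infimum of these costs, with $T(A,y)=0$ for $y\in A$. Put $T(A,A')=\sup_{y\in A'}T(A,y)$. Then $T$ satisfies the triangle inequality. The process started from $A$ is $\{y:T(A,y)\le t\}$; it is the Markov jump process above for as long as it is bounded. We write $S_t$ for the process started from $B_1$.

For every $\mu$ the following is known ([D], [GM, Appendix B]). We have $\mathbb ET(B_b,B_L)<\infty$ for all $b,L>0$, and there is a *speed* $v\in(0,\infty]$ such that
$$T(B_1,y)/|y|\to1/v\qquad\text{a.s. and in }L^1,\text{ as }|y|\to\infty. \tag{1}$$
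The growth is *linear* if $v<\infty$.

For a deterministic function $\rho$, consider the inclusions
$$B_{(1-\varepsilon)\rho(t)}\subset S_t\subset B_{(1+\varepsilon)\rho(t)}. \tag{2}$$
A *weak shape theorem* holds if there is $\rho$ such that, for every $\varepsilon\in(0,1)$, the probability of (2) tends to $1$. A *strong shape theorem* holds if there is $\rho$ such that, for every $\varepsilon\in(0,1)$, almost surely (2) holds for all large $t$. Linear growth gives a strong shape theorem with $\rho(t)=vt$.

### Previous results

Linear growth was proved for bounded radii in [D], and under an exponential moment in [DHB]. Gouéré and Marchand [GM] proved
$$\int_0^\infty\Big(\int_x^\infty r\,\mu(dr)\Big)^{1/d}dx<\infty\ \Longrightarrow\ v<\infty\ \Longrightarrow\ \int r^{d+1}\mu(dr)<\infty .$$
These conditions coincide for $d=1$ but not for $d\ge2$. The first implication comes from a one-sided comparison with greedy paths.

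The analogous gap for last-passage percolation and greedy lattice animals was recently closed. Ganguly, Ginsburg and Nam [GGN] showed in dimension two that the moment condition is not sufficient. Baslingker, Spivak and Virág [BSV1, BSV2] showed that the exact condition on the weight law $\nu$, in dimension $d\ge2$, is
$$\int_0^\infty x^{(d-1)/(d+1)}\,\nu((x,\infty))^{2/(d+1)}\,dx<\infty.$$
Their upper bound for continuous greedy paths, inserted in the comparison of [GM], gives the best available sufficient condition for $v<\infty$. That comparison gives no lower bound on $v$. To my knowledge, no shape theorem for Deijfen's model was known when $v=\infty$.

### Results

Put $p=2/(d+1)\le 1$ and define
$$V(R)=\Big(\int_0^R r\,\bar\mu(r)^{p}\,dr\Big)^{1/p},\qquad g(R)=\frac R{V(R)},\qquad \eta(R)=\frac{R^{d+1}\bar\mu(R)}{V(R)} .$$
Let $\Gamma(R)=\inf_{|y|\ge2R}T(B_R,y)$ be the time needed to cross an annulus. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d$.

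**Theorem 1.** *For every $\mu$,*
$$c\,V(\infty)\le v\le C\,V(\infty),\qquad\text{and}\qquad c\,g(R)\le\mathbb E\Gamma(R)\le C\,g(R)\quad\text{for all }R>0.$$
*In particular, the growth is linear if and only if $\int_0^\infty r\,\bar\mu(r)^{2/(d+1)}dr<\infty$.*

**Theorem 2.**

*(a) A weak shape theorem holds if and only if $\eta(r)\to0$ as $r\to\infty$.*

*(b) A strong shape theorem holds if and only if $\int_1^\infty\eta(r)\,dr/r<\infty$.*

*(c) In either case $\rho$ is regularly varying with index $1$, and for large $t$,*
$$c\,t\,V(\rho(t))\le\rho(t)\le C\,t\,V(\rho(t)).$$

Since $\eta(r)\le r^{d+1}\bar\mu(r)/V(1)$ for $r\ge1$, **a strong shape theorem holds whenever $\int r^{d+1}\mu(dr)<\infty$.**

The inequality $v\le CV(\infty)$ is the part that can be deduced from [BSV2] and [GM]. The new results are the matching lower bound on $v$, the two-sided estimate at every scale, and Theorem 2. Section 7 also answers a question of [GM] about the Boolean model.

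**Examples.** Let $d\ge2$ and $\bar\mu(r)\asymp r^{-d-1}(\log r)^{-\gamma}$ at infinity, with $\gamma\in\mathbb R$. The results of [GM] give linear growth for $\gamma>d$ and superlinear growth for $\gamma\le1$. Here $\eta(r)=O((\log r)^{-(d+1)/2})$, so a strong shape theorem holds for *every* $\gamma$, with
$$\rho(t)\asymp\begin{cases}t,&\gamma>(d+1)/2,\\ t\,(\log\log t)^{(d+1)/2},&\gamma=(d+1)/2,\\ t\,(\log t)^{(d+1)/2-\gamma},&\gamma<(d+1)/2.\end{cases}$$

If $\bar\mu(r)\asymp r^{-d-1}\exp((\log r)^\theta)$ with $0<\theta<1$, then $\eta(r)\asymp(\log r)^{-(1-\theta)(d+1)/2}$. A weak shape theorem always holds, and a strong one holds exactly when $\theta<(d-1)/(d+1)$.

For $d=1$ the integral in (b) equals $\log(V(\infty)/V(1))$. So superlinear strong shape theorems occur only when $d\ge2$.

**Methods and credit.** Section 3 accumulates small gains from detours at many scales, as is done for last-passage percolation in [GGN, BSV1]. We proceed from small scales to large ones, because the usefulness of a ball depends on the speed already attained. Section 4 combines the "fast balls" of [GM] with a variant of the insertion estimate of [BSV2]. Section 5 uses the martingale of Aldous [A] for increasing set-valued processes.

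## 2. Elementary facts

Put $a(r)=r^{d+1}\bar\mu(r)$, so that $V(R)^p=\int_0^Ra(r)^p\,dr/r$ and $\eta=a/V$. Since $\bar\mu$ is nonincreasing, for $K\ge1$,
$$V(r)\le V(Kr)\le K^{d+1}V(r),\qquad \eta(Kr)\le K^{d+1}\eta(r). \tag{3}$$
Hence $\int_1^\infty\eta(r)\,dr/r<\infty$ is equivalent to $\sum_{k\ge0}\eta(2^k)<\infty$, and it implies $\eta\to0$.

Next, $\int_{r/2}^r s\,\bar\mu(s)^pds\ge\frac38a(r)^p$. Therefore
$$\sum_{j\ge0}a(2^{-j}R)^p\le3V(R)^p,\qquad\text{and in particular }\eta\le C. \tag{4}$$
Finally,
$$rV'(r)/V(r)=\eta(r)^p/p\qquad\text{for almost every }r. \tag{5}$$
So if $\eta\to0$, then $V$ is slowly varying and $g$ is regularly varying with index $1$.

## 3. Upper bound on passage times

**Proposition 3.** *For all $R>0$ and $y\in\mathbb R^d$, we have $\mathbb ET(B_R,y)\le C(|y|+R)/V(R)$.*

*Proof.* For a Borel set $I\subset(0,\infty)$, let $T_I$ be the passage time using only radii in $I$. Call $I$ *$(\lambda,s)$-good* if there is $b\in(0,s]$ such that
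$$\mathbb ET_I(B_b,B(y,b))\le\lambda(|y|+s)\qquad\text{for all }y.$$
This property is preserved when $I$ or $s$ is enlarged. In Steps 1 and 2, let $J\subset[r,\infty)$ and $w=r^{d+1}\mu(J)>0$.

**Step 1: $J$ is $(C_0/w,r)$-good, for a constant $C_0=C_0(d)$.**

Take $b=r/3$. If $|x-x'|\le b$, any ball centred in $B(x,b)$ with radius in $J$ covers $B(x',b)$. The least time coordinate of such a ball has mean $1/(|B_b|\mu(J))=Cr/w$. Concatenate $\lceil|y|/b\rceil$ such steps.

**Step 2: adding one scale.** We claim that there is $q=q(d)\in(0,1)$ with the following property, where $M=16/q$.

> If $I\subset(0,r)$ is $(\lambda,r/M)$-good and $u:=\frac12(\lambda w/C_0)^p\le1$, then $I\cup J$ is $(\lambda',r)$-good, with $\lambda'=\lambda(1-qu/16)$.

Let $b\le r/M$ be the radius associated with $I$, and put $\ell=4r/u\ge4r$. Write $x=(x^1,x^\perp)\in\mathbb R\times\mathbb R^{d-1}$. Consider the points $(x,t,r')\in\chi$ with
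$$\ell/4\le x^1\le\ell/2,\qquad|x^\perp|^2\le r\ell/64,\qquad t\le\lambda r/16,\qquad r'\in J. \tag{6}$$
Their number is Poisson with mean
$$c\,\ell\,(r\ell)^{(d-1)/2}\cdot\lambda r\cdot wr^{-d-1}=c\,(\ell/r)^{1/p}\lambda w=c\,8^{1/p}C_0 .$$
Let $q$ be the probability that there is such a point. It depends only on $d$.

Condition on the points with radius in $J$; they are independent of $T_I$. Suppose that (6) has a solution. Choose one and put $x^+=x+\frac r2e_1$. Since $B(x^+,b)\subset B(x,r')$, we can go from $B(x,b)$ to $B(x^+,b)$ in time at most $\lambda r/16$.

The first coordinates of $x$ and of $\ell e_1-x^+$ are at least $\ell/4$. The inequality $\sqrt{s^2+h^2}\le s+h^2/(2s)$ gives
$$|x|+|\ell e_1-x^+|\le\ell-r/2+r/16 .$$
Use $T_I$ from $B_b$ to $B(x,b)$ and from $B(x^+,b)$ to $B(\ell e_1,b)$. The conditional mean of the total time is at most $\lambda(\ell-3r/8+2r/M)$.

If (6) has no solution, use $T_I$ alone, with conditional mean at most $\lambda(\ell+r/M)$. Averaging the two cases gives
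$$\mathbb ET_{I\cup J}(B_b,B(\ell e_1,b))\le\lambda(\ell-3qr/8+2r/M)=\lambda(\ell-qr/4).$$

For general $y$, use isotropy to concatenate $\lfloor|y|/\ell\rfloor$ such blocks, and finish with $T_I$. The mean time is at most
$$\lambda\Big(|y|-\Big(\frac{|y|}\ell-1\Big)\frac{qr}4+\frac rM\Big)\le\lambda'|y|+\frac5{16}\lambda r\le\lambda'(|y|+r).$$
This proves the claim.

**Step 3: iteration.** In Step 2,
$$(\lambda')^{-p}\ge\lambda^{-p}(1+pqu/16)=\lambda^{-p}+\tfrac{pq}{32}(w/C_0)^p.$$
If instead $u>1$, then $\lambda^{-p}<\frac12(w/C_0)^p$. In that case Step 1 allows $\lambda'=C_0/w$, which satisfies the same inequality. So in both cases $I\cup J$ is $(\lambda',r)$-good with
$$(\lambda')^{-p}\ge\lambda^{-p}+cw^p. \tag{7}$$

For $j\le0$ put $r_j=M^jR$. Let $J_j=[r_j,r_{j+1})$ for $j<0$, let $J_0=[R,\infty)$, and put $w_j=r_j^{d+1}\mu(J_j)$. Add the layers $J_{-N},\dots,J_0$ in this order, skipping those with $w_j=0$. Use Step 1 for the first layer and (7) afterwards. This shows that $(0,\infty)$ is $(\lambda_N,R)$-good with $\lambda_N^{-p}\ge c\sum_{j=-N}^0w_j^p$.

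Finally, $a(r_j)=\sum_{i=j}^0M^{-(d+1)(i-j)}w_i$. Since $p\le1$,
$$V(R)^p\le\frac{M^2}2\sum_{j<0}a(r_j)^p\le\frac{M^2}2\sum_{j<0}\sum_{i=j}^0M^{-2(i-j)}w_i^p\le M^2\sum_{i\le0}w_i^p. \tag{8}$$
Let $N\to\infty$ in the bound $\mathbb ET(B_R,y)\le\lambda_N(|y|+R)$. ∎

## 4. Lower bound on passage times

**Proposition 4.** *There is $\delta=\delta(d)>0$ such that $\mathbb P(\Gamma(R)>\delta g(R))\ge1/2$ for all $R>0$.*

We need a functional form of the van den Berg–Kesten inequality [BK], and include a short proof.

**Lemma 5.** *Let $\omega$ be a Poisson process with finite diffuse intensity. Let $F_1,\dots,F_n$ be nonnegative increasing functions of finite configurations. Then*
$$\mathbb E\max\Big\{\prod_iF_i(\omega_i):\ \omega_1,\dots,\omega_n\subset\omega\text{ disjoint}\Big\}\le\prod_i\mathbb EF_i(\omega).$$

*Proof.* Let $\Omega$ be a Poisson process with $n$ times the intensity. Give its points independent uniform labels in $\{1,\dots,n\}$. For $Q\subset\Omega$, let $\Phi_Q$ be the maximum of $\prod F_i(\omega_i)$ over disjoint sets $\omega_i\subset\Omega$ obeying two rules:

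- a point of $Q$ with label $i$ may belong only to $\omega_i$;
- a point outside $Q$ may belong to any $\omega_i$ if its label is $1$, and to none otherwise.

The two sides of the inequality are $\mathbb E\Phi_\varnothing$ and $\mathbb E\Phi_\Omega$. Condition on $\Omega$, take $z\notin Q$, and condition on all labels except that of $z$. Let $\phi_0$ be the maximum when $z$ is unavailable. Let $\phi_i\ge\phi_0$ be the maximum when $z$ is available to $\omega_i$ only. The conditional means of $\Phi_Q$ and $\Phi_{Q\cup\{z\}}$ are respectively
$$\phi_0+\frac1n\max_i(\phi_i-\phi_0)\qquad\text{and}\qquad\phi_0+\frac1n\sum_i(\phi_i-\phi_0).$$
So adding points to $Q$ one at a time can only increase the mean. ∎

Let $\nu$ be a finite measure on $(0,s)$, and let $\xi$ be a marked Poisson process on $\mathbb R^d$ with intensity $dx\,\nu(dr)$. Define
$$D(x,y)=\inf\Big\{\sum_{i=0}^n|x_{i+1}-x_i|-\sum_{i=1}^nr_i\Big\}.$$
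Here $x_0=x$, $x_{n+1}=y$, and the infimum is over $n\ge0$ and distinct points $(x_i,r_i)_{1\le i\le n}$ of $\xi$. Moving an endpoint by a distance $h$ changes $D$ by at most $h$. For $j\le0$, put $s_j=2^js$ and $w_j=s_j^d\,\nu([s_{j-1},s_j))$.

**Lemma 6.** *There is $\varepsilon_0=\varepsilon_0(d)>0$ such that, if $\sum_{j\le0}w_j^p\le\varepsilon_0$, then for all $x,y$,*
$$\mathbb Ee^{-D(x,y)/s}\le4e^{-|x-y|/(2s)} .$$

*Proof.* Layer $j$ consists of the points with mark in $[s_{j-1},s_j)$. By monotone convergence, we may restrict $\xi$ to a bounded region and to the layers $-N<j\le0$. Let $D_j$ be defined using the layers up to $j$, so that $D_{-N}(x,y)=|x-y|$.

For a constant $A=A(d)$ chosen below, put $\varepsilon_0=1/(2A)$ and
$$\gamma_j=1-A\sum_{-N<i\le j}w_i^p\ge1/2.$$
We prove by induction on $j$ that, for all $x,y$,
$$\mathbb Ee^{-D_j(x,y)/s_j}\le4e^{-\gamma_j|x-y|/s_j}. \tag{9}$$
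The case $j=-N$ is clear, and the case $j=0$ gives the lemma.

Assume (9) for $j-1$. Since $s_j=2s_{j-1}$, Jensen's inequality gives
$$\mathbb Ee^{-D_{j-1}(x,y)/s_j}\le2e^{-\gamma_{j-1}|x-y|/s_j}. \tag{10}$$
This suffices if $w_j=0$, so assume $w_j>0$.

Cut an optimal path for $D_j(x,y)$ at its vertices $x_1,\dots,x_n$ in layer $j$. Their marks are at most $s_j$, and the $n+1$ pieces use disjoint sets of points from the lower layers. Sum over all choices of these vertices. Conditionally on layer $j$, apply Lemma 5 and (10) to each term. The Poisson factorial moment formula then gives
$$\mathbb Ee^{-D_j(x,y)/s_j}\le2\sum_{n\ge0}(2ew_j)^n\int\prod_{i=0}^ne^{-\gamma_{j-1}|z_i|}\,dz_0\cdots dz_{n-1}, \tag{11}$$
where $z_i=(x_{i+1}-x_i)/s_j$, so that $z_0+\dots+z_n=(y-x)/s_j$.

Choose a unit vector $\hat y$ with $\hat y\cdot(y-x)=|y-x|$. Put
$$k(z)=\exp(-\gamma_{j-1}|z|+\gamma_j\,\hat y\cdot z)\le1.$$
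The product in (11) equals $e^{-\gamma_j|x-y|/s_j}\prod_{i=0}^nk(z_i)$. Dropping the factor $k(z_n)$, we bound (11) by
$$2e^{-\gamma_j|x-y|/s_j}\sum_{n\ge0}\Big(2ew_j\int k\Big)^n .$$

Put $\zeta=\gamma_{j-1}-\gamma_j=Aw_j^p$. For a unit vector $\theta$ we have $1-\hat y\cdot\theta=|\theta-\hat y|^2/2$. Since $\gamma_j\ge1/2$, polar coordinates give
$$\int k\le\int_0^\infty e^{-\zeta h}h^{d-1}\int_{\mathbb S^{d-1}}e^{-h|\theta-\hat y|^2/4}\,d\theta\,dh\le C\int_0^\infty e^{-\zeta h}h^{(d-1)/2}dh\le C\zeta^{-1/p}.$$
Thus $2ew_j\int k\le CA^{-1/p}$, which is at most $1/2$ for $A$ large. This proves (9). ∎

*Proof of Proposition 4.* Let $K>1$ and $\varepsilon>0$ be constants, to be chosen. Put $s=R/K$ and $\alpha=\varepsilon/V(R)$. Let
$$\xi=\{(x,r):\ (x,t,r)\in\chi,\ r<s,\ t\le\alpha r\}$$
be the process of fast balls. Its mark measure is $\nu(dr)=\alpha r\mathbf 1_{r<s}\,\mu(dr)$, so $w_j\le2^{d+1}\alpha\,a(s_{j-1})$. By (4), $\sum w_j^p\le12\varepsilon^p$. Hence Lemma 6 applies when $\varepsilon$ is small.

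Suppose that $\Gamma(R)<\alpha R/8$. Take a chain witnessing this, and stop it at its first ball that meets $\partial B_{2R}$. We get a chain of cost less than $\alpha R/8$, from some $x\in B_R$ to some $y\in\partial B_{2R}$, with all centres in $B_{2R}$.

If this chain uses a radius at least $s$, then $\chi$ has a point in $B_{2R}\times[0,\alpha R]\times[s,\infty)$. By (4), this has probability at most
$$C\alpha K^{d+1}a(s)\le CK^{d+1}\varepsilon.$$

Otherwise all its radii are less than $s$. The polygon through its centres and $y$ has length at most $\sum r_i$. Deleting the interior vertices that are not fast does not increase the length, so
$$D(x,y)\le\sum_{i:\ t_i>\alpha r_i}r_i\le\frac1\alpha\sum_it_i<R/8 .$$
Fix an $R/16$-net of $B_{2R}$ with at most $C$ points. Then some pair $x',y'$ in the net has $|x'-y'|\ge7R/8$ and $D(x',y')\le R/4$. By Lemma 6 and Markov's inequality, this has probability at most $Ce^{K/4-7K/16}$.

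Choose $K$ large and then $\varepsilon$ small, so that each of the two probabilities is at most $1/4$. Take $\delta=\varepsilon/16$. ∎

*Proof of Theorem 1.* Since $\Gamma(R)\le T(B_R,2Re_1)$, Propositions 3 and 4 give the bounds on $\mathbb E\Gamma(R)$.

We have $T(B_1,y)\le T(B_1,B_R)+T(B_R,y)$. So (1) and Proposition 3 give $1/v\le C/V(R)$ for every $R$. Conversely, for $R\ge1$,
$$\mathbb ET(B_1,2Re_1)\ge\mathbb E\Gamma(R)\ge cR/V(\infty),$$
so $1/v\ge c/V(\infty)$. ∎

## 5. Theorem 2: sufficiency and the size of $\rho$

Throughout this section assume $\eta\to0$. Then $V$ is slowly varying and $\bar\mu(r)\le CV(r)r^{-d-1}$, so $\int r^d\mu(dr)<\infty$. By the law of large numbers, the volume after $n$ jumps is almost surely $O(n)$. Hence the jump process does not explode.

Let $\sigma(L)$ be the first time the process contains a point of norm at least $L$. Let $\kappa(L)\ge\sigma(L)$ be the first time it contains $B_L$. Put
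$$m(L)=\mathbb E\sigma(L),\qquad H(L)=\mathbb E\kappa(L).$$
We will show that $m$ is regularly varying with index $1$, that $cg\le m\le Cg$ at infinity, and that
$$\sigma(L)/m(L)\to1,\qquad\kappa(L)/m(L)\to1. \tag{12}$$
The convergence is in probability, and is almost sure if $\int_1^\infty\eta(r)\,dr/r<\infty$.

**In §§5.1–5.3 we assume that all radii are at least $\beta$, for some $\beta\in(0,1]$, and we start the process from $B_\beta$.** A *state* is a connected finite union of balls of radius at least $\beta$ that contains $B_\beta$. Every point of a state lies in a ball of radius $\beta$ contained in that state.

### 5.1. Order of magnitude

We use two consequences of the strong Markov property and of monotonicity in the initial set.

**(F1)** Markov's inequality, applied on successive time intervals, gives $\mathbb P(\kappa(L)>2nH(L))\le2^{-n}$. Hence $\mathbb E\kappa(L)^n\le C_nH(L)^n$. Also, the maximum of $N$ variables, each stochastically dominated by $\kappa(L)$, has mean at most $C\log(2N)H(L)$. No independence is needed for this.

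**(F2)** For $s\ge\beta$, the delay between first meeting a ball $B(y,s)$ and covering it is stochastically dominated by $\kappa(3s)$. Indeed, at the meeting time the state contains a ball $B(z,\beta)$ that meets $B(y,s)$, and then $B(y,s)\subset B(z,3s)$.

**Lemma 7.** *For all large $L$, we have $cg(L)\le m(L)\le H(L)\le Cg(L)$.*

*Proof.* For the lower bound, $m(L)\ge\mathbb E\Gamma(L/2)\ge cg(L)$.

For the upper bound, let $K>3$ and $s=L/K$. Cover $B_L$ by at most $(3K)^d$ balls $B(y,s)$ centred in $B_L$. The process meets all of them by time $\kappa(s)+\sum_yT(B_s,y)$. Proposition 3, (3), (F1) and (F2) give
$$H(L)\le C_K\,g(L)+C(\log K)\,H(3L/K),$$
where $C_K$ depends only on $K$ and $d$.

Since $g(3L/K)/g(L)\to3/K$, we can choose $K=K(d)$ so that $\phi=H/g$ satisfies
$$\phi(L)\le C_K+\tfrac12\phi(3L/K)$$
for all large $L$. As $\phi$ is locally bounded on $(0,\infty)$, iteration gives $\limsup\phi\le2C_K$. ∎

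### 5.2. Concentration

In §§5.2–5.3, constants may depend on $\mu$. Put
$$\psi(L)=\frac1L\int_0^L\eta(r)\,dr.$$
Then $\psi(L)\to0$, and $\psi(KL)\le K^{d+1}\psi(L)$ for $K\ge1$, by (3).

An *$L$-time* is the entrance time into a measurable increasing family $\mathcal U$ of states that includes every state containing $B_L$. Examples are $\sigma(L)$, $\kappa(L)$, and the meeting time of a ball centred in $B_L$. Every $L$-time is at most $\kappa(L)$.

**Lemma 8.** *Fix $\varepsilon>0$. As $L\to\infty$, uniformly over $L$-times $X$,*
$$\mathbb E|X-\mathbb EX|=o(g(L)),\qquad\mathbb P\big(|X-\mathbb EX|>\varepsilon g(L)\big)=O(\psi(L)).$$

*Proof.* Write $g=g(L)$ and $\psi=\psi(L)$. Put $k=2d+4$ and $n=2(k-1)$.

**Step 1.** Suppose first that $\mathcal U$ includes every state with a point of norm at least $L$. We show that
$$\mathbb E|X-\mathbb EX|^n\le Cg^n\psi. \tag{13}$$
Let $h(S)\le H(L)$ be the mean entrance time from the state $S$. For $S\notin\mathcal U$, $x\in S$ and $r\ge\beta$, put
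$$\Delta=h(S)-h(S\cup B(x,r))\ge0.$$
Choose $z$ with $x\in B(z,\beta)\subset S$. Then $B(x,r)\subset B(z,2r)$. So the process started from $S$ covers $B(x,r)$ in mean time at most $H(2r)$, and therefore $\Delta\le H(2r)$.

By (5), $g(r)\le C(r/L)^{1/2}g(L)$ for $\beta\le r\le L$. Together with Lemma 7, this gives
$$0\le\Delta\le\min(H(2r),H(L))\le Cg\min(1,r/L)^{1/2}. \tag{14}$$

For $S\notin\mathcal U$ define
$$Q_j(S)=g^{1-j}\int_S\int\Delta^j\,\mu(dr)\,dx.$$
Conditioning on the first jump from $S$ gives $Q_1=1$. Since $S\subset B_L$, (14) gives
$$Q_k\le CgL^d\int\min(1,r/L)^{d+2}\mu(dr)=\frac{C(d+2)}{LV(L)}\int_0^La(r)\,dr\le C\psi .$$
Hölder's inequality and the bound $\Delta\le Cg$ now yield
$$Q_2\le Q_1^{(k-2)/(k-1)}Q_k^{1/(k-1)}\le C\psi^{2/n},\qquad Q_n\le C\psi .$$

Write $Y_t$ for the current state. The martingale
$$Z_t=\mathbb E[X\mid\mathcal F_t]=t\wedge X+h(Y_{t\wedge X})$$
runs from $\mathbb EX$ to $X$, and its jumps are $-\Delta$. Hence
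$$\langle Z\rangle_\infty=g\int_0^XQ_2(Y_t)\,dt\le Cg\,\psi^{2/n}X,$$
$$\mathbb E\sum_t|Z_t-Z_{t-}|^n=g^{n-1}\,\mathbb E\int_0^XQ_n(Y_t)\,dt\le Cg^n\psi .$$
The Burkholder–Rosenthal inequality ([B]; see [DV] for continuous time) states that, for $n\ge2$,
$$\mathbb E|Z_\infty-Z_0|^n\le C_n\Big(\mathbb E\langle Z\rangle_\infty^{n/2}+\mathbb E\sup_t|Z_t-Z_{t-}|^n\Big).$$
Since $\mathbb EX^{n/2}\le Cg^{n/2}$ by (F1), we obtain (13).

**Step 2.** Now let $X$ be any $L$-time. By Lemma 7 and the regular variation of $g$, there is a constant $K$ with $m(KL)\ge H(L)+2g$ for all large $L$. Put $X'=X\wedge\sigma(KL)$. Step 1, at scale $KL$, shows that both $X'$ and $\sigma(KL)$ satisfy (13), with a larger constant.

The means of these two variables differ by at least $2g$. On the event $X\ne X'$ they are equal, so one of them is at distance at least $g$ from its mean. Thus $\mathbb P(X\ne X')\le C\psi$. By the Cauchy–Schwarz inequality and (F1), $\mathbb E(X-X')\le Cg\,\psi^{1/2}$. Both assertions now follow from (13) for $X'$. ∎

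### 5.3. Asymptotics of the means

**Lemma 9.** $H(L)=m(L)+o(g(L))$.

*Proof.* Fix $\varepsilon\in(0,1/2)$. For $y\in B_L$, let $U_y$ be the meeting time of $B(y,\varepsilon L)$. Cover the sphere of radius $|y|$ by at most $(3/\varepsilon)^d$ balls $B(y_i,\varepsilon L)$ centred on that sphere.

The state at time $\sigma(L)$ is connected and contains $0$, so it meets the sphere. Hence $\min_iU_{y_i}\le\sigma(L)$. By isotropy, every $U_{y_i}$ has mean $\mathbb EU_y$. Lemma 8 gives, uniformly in $y$,
$$\mathbb EU_y\le m(L)+\sum_i\mathbb E|U_{y_i}-\mathbb EU_{y_i}|=m(L)+o(g(L)).$$

Now cover $B_L$ by at most $(3/\varepsilon)^d$ balls $B(y,\varepsilon L)$ centred in $B_L$. By Lemma 8 again, the mean time to meet all of them is at most $m(L)+o(g(L))$. By (F1) and (F2), the additional mean time to cover all of them is at most
$$C\log(1/\varepsilon)\,H(3\varepsilon L)\le C\varepsilon\log(1/\varepsilon)\,g(L)$$
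for large $L$. Let $L\to\infty$ and then $\varepsilon\to0$. ∎

**Lemma 10.** *The function $m$ is regularly varying with index $1$.*

*Proof.* We show that, for each fixed integer $s\ge1$,
$$m((s+1)L)=m(sL)+m(L)+o(g(L)). \tag{15}$$
With Lemma 7, this gives $m(sL)/m(L)\to s$ for integers $s$. The same limit follows for positive rationals, and then for all $s>0$ by monotonicity.

*Upper bound.* Let $L_1\ge\beta$. To reach $(L_1+L_2)e_1$, first cover $B_{L_1}$, then $B((L_1-\beta)e_1,2\beta)$, and then $B(L_1e_1,L_2)$. Each stage starts from the concentric ball of radius $\beta$, which is already covered. Hence
$$m(L_1+L_2)\le H(L_1)+H(2\beta)+H(L_2). \tag{16}$$
Lemma 9 now gives the upper bound in (15).

*Lower bound.* Fix $\varepsilon\in(0,1/2)$. The mean number of balls of radius at least $\varepsilon L$ added during $[0,\sigma(sL)]$ is at most
$$m(sL)\,|B_{sL}|\,\bar\mu(\varepsilon L)\le C_{s,\varepsilon}\,\eta(\varepsilon L)\to0 .$$
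So, with probability $1-o(1)$, the state at time $\sigma(sL)$ lies in $B_{(s+\varepsilon)L}$. By the strong Markov property,
$$m((s+1)L)-m(sL)\ge(1-o(1))\,\mathbb EG,\qquad G=\inf_{|z|\ge(s+1)L}T(B_{(s+\varepsilon)L},z).$$

Cover $B_{(s+\varepsilon)L}$ by at most $(C_s/\varepsilon)^d$ balls $B(y_i,\varepsilon L)$ centred in it. Let $\sigma_i,\kappa_i$ be the analogues of $\sigma,\kappa$ centred at $y_i$. Every chain from $B_{(s+\varepsilon)L}$ starts in one of these balls. Also $|z-y_i|\ge(1-\varepsilon)L$ whenever $|z|\ge(s+1)L$. The triangle inequality therefore gives
$$G\ge\min_i\sigma_i((1-\varepsilon)L)-\max_i\kappa_i(\varepsilon L).$$
By Lemma 8, (F1) and Lemma 7,
$$\mathbb EG\ge m((1-\varepsilon)L)-C_s\,\varepsilon\log(1/\varepsilon)\,g(L)-o(g(L)).$$
By (16) and Lemma 9,
$$m((1-\varepsilon)L)\ge m(L)-C\varepsilon g(L)-o(g(L)).$$
Let $L\to\infty$ and then $\varepsilon\to0$. ∎

Lemmas 7–9 give (12) in probability. Suppose now that $\int_1^\infty\eta(r)\,dr/r<\infty$. For every $\theta>1$,
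$$\sum_{j\ge0}\psi(\theta^j)\le C_\theta\int_0^\infty\eta(r)\min(1,1/r)\,dr<\infty.$$
By Lemma 8 and the Borel–Cantelli lemma, (12) holds almost surely along $L=\theta^j$. The functions $\sigma,\kappa,m$ are nondecreasing, and $m(\theta L)/m(L)\to\theta$. Letting $\theta\downarrow1$ along a sequence gives (12) almost surely.

Changing the initial set from $B_\beta$ to $B_1$ changes $\sigma$ and $\kappa$ by at most the integrable variable $T(B_\beta,B_1)$. So all these conclusions hold for the initial set $B_1$, which we use from now on.

### 5.4. General radii

We remove the lower bound on the radii by the comparison used in [GM, Appendix B]. Take $\beta\le 1$ with $\bar\mu(\beta)\ge1/2$, and let $\mu_\beta=\mu(\,\cdot\mid[\beta,\infty))$. A subscript $\beta$ refers to this law. Then
$$\bar\mu\le\bar\mu_\beta\le\bar\mu/\bar\mu(\beta),\qquad V\le V_\beta\le2V,\qquad\eta_\beta\le2\eta.$$
So $\mu_\beta$ inherits each of the two hypotheses on $\eta$.

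Enlarging the radii by a monotone coupling gives passage times $T^+\le T$ with the law of the $\mu_\beta$ model. Deleting the radii below $\beta$ gives $T^-\ge T$, and $\bar\mu(\beta)T^-$ also has the law of the $\mu_\beta$ model. Therefore $m_\beta\le m\le m_\beta/\bar\mu(\beta)$, and
$$(1-o(1))\,m_\beta(L)\le\sigma(L)\le\kappa(L)\le(1+o(1))\,m_\beta(L)/\bar\mu(\beta),$$
in probability or almost surely, according to the hypothesis. As $\beta\to0$ we have $\bar\mu(\beta)\to1$. This proves (12) and the regular variation of $m$ for $\mu$. Lemma 7 gives $cg\le m\le Cg$ at infinity, with constants depending only on $d$.

Put $\rho(t)=\inf\{L:m(L)>t\}$. By [BGT, Theorem 1.5.12], $\rho$ is regularly varying with index $1$, and $m(\rho(t))\sim t$ and $\rho(m(L))\sim L$. By (12),
$$\kappa((1-\varepsilon)\rho(t))/t\to1-\varepsilon,\qquad\sigma((1+\varepsilon)\rho(t))/t\to1+\varepsilon,$$
in the relevant sense. This gives (2) and proves sufficiency in (a) and (b).

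Part (c) for this $\rho$ follows from $t\sim m(\rho(t))$ and $cg\le m\le Cg$. Any two functions for which a weak shape theorem holds are asymptotically equivalent, so (c) holds for all of them.

## 6. Theorem 2: necessity

**Part (a).** Assume a weak shape theorem with some $\rho$. Since $S_t$ increases with $t$, almost surely it is bounded for all $t$. Hence $\sigma(L)\to\infty$. Also, each bounded time interval contains finitely many jumps, because $\chi$ has finitely many points in $S_t\times[0,t]\times(0,\infty)$.

For $L>1$, the time $\sigma(L)$ is a jump time, so its law has no atoms. Choose $t_L$ with $\mathbb P(\sigma(L)\le t_L)=1/2$. Then $t_L\to\infty$. The set $S_{t_L}$ contains a point of norm at least $L$ with probability exactly $1/2$, so (2) forces $\rho(t_L)/L\to1$. Thus, with probability tending to one,
$$B_{L/2}\subset S_{t_L}\subset B_{2L}.$$

Put $t'_L=t_L+\delta g(2L)$. By Proposition 4 and the Markov property, $S_{t'_L}\subset B_{4L}$ with probability at least $1/2-o(1)$. Hence $\rho(t'_L)\le(4+o(1))L$. It follows that $S_{t'_L}\subset B_{5L}$ with probability tending to one.

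On the other hand, given $B_{L/2}\subset S_{t_L}$, a ball of radius at least $6L$ is added during $(t_L,t'_L]$ with probability at least
$$1-\exp\big(-|B_{L/2}|\,\bar\mu(6L)\,\delta g(2L)\big)\ge1-e^{-c\eta(6L)} .$$
Such a ball does not fit in $B_{5L}$. Therefore $\eta(6L)\to0$.

**Part (b).** Assume a strong shape theorem. By part (a), $\eta\to0$, so we may take the function $\rho$ of §5.4. Put $t_k=m(2^k)$. Then $\rho(t_k)\sim2^k$, and $t_{k+1}-t_k\ge cg(2^k)$ for large $k$. Almost surely, for all large $k$,
$$B_{2^{k-1}}\subset S_{t_k}\subset S_{t_{k+1}}\subset B_{2^{k+2}}. \tag{17}$$

Let $E_k$ be the event that a ball of radius at least $2^{k+3}$ is added during $(t_k,t_{k+1}]$. By (17), almost surely only finitely many $E_k$ occur. Lévy's conditional Borel–Cantelli lemma gives $\sum_k\mathbb P(E_k\mid\mathcal F_{t_k})<\infty$ almost surely.

By the first inclusion in (17), almost surely for all large $k$,
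$$\mathbb P(E_k\mid\mathcal F_{t_k})\ge1-\exp\big(-c\,2^{kd}\,\bar\mu(2^{k+3})\,g(2^k)\big)\ge1-e^{-c\eta(2^{k+3})}.$$
Hence $\sum_k\eta(2^k)<\infty$, which is equivalent to the integral condition. This completes the proof of Theorem 2. ∎

## 7. A question about the Boolean model

Let $\nu$ be a finite measure on $(0,\infty)$. Let $\Sigma$ be the union of the balls $B(x,r)$ over a Poisson process with intensity $dx\,\nu(dr)$. Let $\tau(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the length spent outside $\Sigma$.

If $\int r^d\nu(dr)<\infty$, then after multiplying $\nu$ by a small constant, all components of $\Sigma$ are bounded [G]. Gouéré and Marchand [GM, end of §1.1] asked whether this moment condition also forces long paths to spend a positive proportion of their length outside $\Sigma$ at small intensity. For $d\ge2$ it does not.

**Proposition 11.** *If $\int_1^\infty\big(r^d\,\nu([r,\infty))\big)^p\,dr/r=\infty$, then $\mathbb E\tau(0,y)/|y|\to0$ as $|y|\to\infty$.*

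*Proof.* Let $\tau_I$ use only the balls with radius in $I$. Call $I$ $(\lambda,s)$-good if $\mathbb E\tau_I(0,y)\le\lambda(|y|+s)$ for all $y$. The empty set is $(1,s)$-good for every $s$.

Repeat Step 2 of Proposition 3 with $b=0$, $w=r^d\nu(J)$ and $u=\min(1,w^p)$. Omit the condition on $t$ in (6), since the move from $x$ to $x^+$ is now free. The mean number of solutions of (6) is
$$c\,\ell\,(r\ell)^{(d-1)/2}\,wr^{-d}=c\,(4/u)^{1/p}w\ge c.$$
So a solution exists with probability at least some $q=q(d)>0$. The rest of the step is unchanged. With $M=16/q$, it turns a $(\lambda,r/M)$-good set $I$ into a $(\lambda(1-qu/16),r)$-good set $I\cup J$.

Apply this to the layers $J_j=[M^j,M^{j+1})$ for $j\ge0$, with $w_j=M^{jd}\nu(J_j)$. We obtain
$$\limsup_{|y|\to\infty}\frac{\mathbb E\tau(0,y)}{|y|}\le\prod_{j\ge0}\Big(1-\frac q{16}\min(1,w_j^p)\Big).$$
As in (8), the integral in the hypothesis is at most
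$$C\sum_{j\ge0}\sum_{i\ge j}M^{-dp(i-j)}w_i^p\le C\sum_{i\ge0}w_i^p.$$
So this sum diverges and the product is zero. ∎

For example, take $d\ge2$ and $\nu([r,\infty))\asymp r^{-d}(\log r)^{-\gamma}$ with $1<\gamma\le(d+1)/2$. The $d$-th moment is finite, yet the time constant vanishes at every positive intensity.

## References

[A] D. J. Aldous, *Weak concentration for first passage percolation times on graphs and general increasing set-valued processes*, arXiv:1604.06418.

[B] D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973).

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BK] J. van den Berg and H. Kesten, *Inequalities with applications to percolation and reliability*, J. Appl. Probab. 22 (1985).

[BSV1] J. Baslingker, D. Spivak and B. Virág, *The shape function of last passage percolation up to constants*, arXiv:2611.24319.

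[BSV2] J. Baslingker, D. Spivak and B. Virág, *Sharp integral condition for linear growth of greedy lattice animals*, arXiv:2611.24341.

[D] M. Deijfen, *Asymptotic shape in a continuum growth model*, Adv. Appl. Probab. 35 (2003).

[DH] M. Deijfen and O. Häggström, *Coexistence in a two-type continuum growth model*, Adv. Appl. Probab. 36 (2004).

[DHB] M. Deijfen, O. Häggström and J. Bagley, *A stochastic model for competing growth on $\mathbb R^d$*, Markov Process. Related Fields 10 (2004).

[DV] K. Dzhaparidze and E. Valkeila, *On the Hellinger type distances for filtered experiments*, Probab. Theory Related Fields 85 (1990).

[G] J.-B. Gouéré, *Subcritical regimes in the Poisson Boolean model of continuum percolation*, Ann. Probab. 36 (2008).

[GGN] S. Ganguly, V. Ginsburg and K. Nam, *Last passage percolation in hierarchical environments*, arXiv:2411.08018.

[GM] J.-B. Gouéré and R. Marchand, *Continuous first-passage percolation and continuous greedy paths model: linear growth*, Ann. Appl. Probab. 18 (2008); arXiv:0707.1395.
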